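# A short proof of dynamical delocalization in disordered twisted bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much localization theory is needed to show that a disordered Chern band carries transport? We give a direct proof of the delocalization theorem of Becker, Oltman and Vogel for the massive chiral model of twisted bilayer graphene. It uses no Hall conductance, eigenfunction expansion or bootstrap multiscale analysis, and it improves the lower bound on the $p$-th moment from $T^{p/4-6}$ to $T^{p/2-2-\sigma}$ for every $\sigma>0$. The original theorem also asserts delocalization in the flat bands at zero mass. We show by a counterexample that this clause is false.

## 1. Introduction

At a magic angle, the chiral model of twisted bilayer graphene has flat bands at zero energy. A mass term separates them into two bands with opposite Chern numbers. The main theorem of Becker, Oltman and Vogel [BOV23, Theorem 11] says that under weak disorder each of these bands contains an energy at which wave packets spread at a polynomial rate.

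That a Chern number obstructs localization was proved in [BES94, AG98]. Germinet, Klein and Schenker [GKS07] obtained a rate of transport for random Landau Hamiltonians, and [BOV23] adapts their argument. Lattice models are treated in [BH22, PRR26]. The rates in [GKS07, BOV23, PRR26] all come from the Germinet–Klein characterization of the transport transition [GK04], which rests on the bootstrap multiscale analysis [GK01]. The proof in [BOV23] also needs the decay of eigenfunction correlations [GK06] and trace-class estimates for the Hall conductance.

**Question 1.** *Can the transport bound be deduced directly from the non-triviality of the Bloch bundle?*

We show that it can. We study one number: the probability that some solution of the eigenvalue equation in a box fails to be small in the middle of the box. A Wegner estimate and three short lemmas about this number give the theorem. Apart from textbook analysis, the proof quotes only the gap and the Chern number of the model without disorder.

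At zero mass the two Chern numbers cancel, which raises a second question.

**Question 2.** *Must the perturbed flat bands contain a delocalized energy when the mass vanishes?*

We show that they need not, contrary to the statement in [BOV23].

### 1.1. The chiral Hamiltonian

Let $\omega=e^{2\pi i/3}$, $\Gamma=4\pi i\omega(\mathbb Z\oplus\omega\mathbb Z)$ and $\Gamma_3=\Gamma/3$. On $L^2(\mathbb C;\mathbb C^4)$, with domain $H^1$, set

$$
H(m,\alpha)=\begin{pmatrix}m&D(\alpha)^*\\ D(\alpha)&-m\end{pmatrix},\qquad
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix}.
$$

Here $D_{\bar z}=-i\partial_{\bar z}$. The function $U$ is real-analytic, with $U(\omega z)=\omega U(z)$, $\overline{U(z)}=U(\bar z)$, and $U(z+a)=\bar\omega^{a_1+a_2}U(z)$ for $a=\frac{4\pi i}{3}(a_1\omega+a_2\omega^2)\in\Gamma_3$.

The operator $D(\alpha)$ commutes with the translations $\mathscr L_av=\operatorname{diag}(\omega^{a_1+a_2},1)\,v(\bullet+a)$. Put

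$$
\mathcal E_k=\{v\in H^1_{\rm loc}:\ D(\alpha)v=0,\ \mathscr L_av=e^{i\operatorname{Re}(k\bar a)}v\ \text{ for } a\in\Gamma_3\}.
$$

The parameter $\alpha$ is *magic* if $\mathcal E_k\ne0$ for all $k$. It is *simple* if these spaces have dimension one, and *generic* if they have dimension one or two. We use the following result of [BHZ22a, Theorems 2 and 4] and [BHZ23, Theorems 1 and 5].

**(F)** *At a generic magic angle $\alpha_*$, zero is separated from the rest of $\operatorname{Spec}H(0,\alpha_*)$ by a gap $E_{\rm gap}>0$. The spaces $\mathcal E_k$ form a vector bundle over $\mathbb C/\Gamma_3^*$ with Chern number $-1$.*

The antilinear map $v\mapsto\overline{v(-\bullet)}$ preserves $k$ and sends $\ker D$ to $\ker D^*$. Hence for $m>0$ the points $\pm m$ are isolated in $\operatorname{Spec}H(m,\alpha_*)$, and their Bloch bundles have Chern numbers $\mp1$.

### 1.2. Anderson model

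We allow the same disorder as [BOV23].

**Assumption 1.** *Let*

$$
H=H(m,\alpha)+\lambda V,\qquad V=\sum_{\gamma\in\Gamma}X_\gamma u_\gamma,\qquad u_\gamma=u(\bullet-\gamma-\xi_\gamma),
$$

*where $u=u^*\in C_c^\infty(\mathbb C;\mathbb C^{4\times4})$ and all random variables are independent. The $X_\gamma$ have a common bounded density $g$ supported in $[-1,1]$. The $\xi_\gamma$ have a common law on a compact set $\mathcal D$. One of the following holds, uniformly in the displacements.*

- *Case 1: $u=\begin{pmatrix}Y&Z^*\\ Z&-Y\end{pmatrix}$ and $\sum_\gamma Y(\bullet-\gamma-\xi_\gamma)\ge c>0$.*
- *Case 2: $u\ge0$, and $u(\bullet-\xi)\ge c>0$ on a fixed disc.*

### 1.3. Transport

Let $Q$ be the fundamental cell of $\Gamma_3$ centred at the origin. The time-averaged moments are

$$
\mathcal M(p,\chi,T)=\frac1T\int_0^\infty\mathbf E\,\big\|\langle\bullet\rangle^{p/2}e^{-itH}\chi(H)1_Q\big\|_2^2\;e^{-t/T}\,dt .
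$$

They are finite, and bounded as $T\to0$, by three standard bounds for $f\in C_c^\infty(\mathbb R)$:

$$
\|\langle\bullet\rangle^{q}f(H)\langle\bullet\rangle^{-q}\|\le C_q\int|\hat f(t)|\langle t\rangle^q\,dt,\qquad
\|f(H)1_Q\|_1\le C\sup_s\,\langle s\rangle^3|f(s)|, \tag{1.1}
$$

$$
\|\langle\bullet\rangle^{p/2}f(H)1_Q\|_2^2\le\|f(H)1_Q\|_1\,\|\langle\bullet\rangle^{p}f(H)1_Q\|. \tag{1.2}
$$

These follow, respectively, from finite propagation speed, the trace-class embedding $H^3(\mathbb C)\to L^2(Q)$, and Hölder's inequality for traces.

**Theorem 2 (Dynamical delocalization).** *Let $\alpha_*$ be a generic magic angle, let $m>0$, and let Assumption 1 hold. There is $\varepsilon>0$ such that, for $0<|\lambda|<\varepsilon$ and $|\alpha-\alpha_*|<\varepsilon$, there are two distinct energies*

$$E_\pm=\pm m+O(|\lambda|+|\alpha-\alpha_*|)$$

*with the following property. If $\chi\in C_c^\infty(\mathbb R)$ equals one on an open interval $J$ containing $E_+$ or $E_-$, then for all $p,\sigma,T>0$,*

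$$
\mathcal M(p,\chi,T)\ge c_{p,\sigma,J}\,(1+T)^{\frac p2-2-\sigma},\qquad c_{p,\sigma,J}>0 .
$$

**Remark 3.** This gives the bound $\mathcal M\gtrsim_{p,J}T^{p/4-6}$ of [BOV23] for all $T\ge1$, and for all $T>0$ if $p\ge24$. For $p<24$ that bound cannot hold as $T\to0$, since $\mathcal M$ stays bounded. The condition $\lambda\ne0$ is part of the standing assumption of [BOV23]. It is needed because a perfectly flat band has no dynamics.

For $m=0$, [BOV23] asserts that there is a delocalized energy, and its proof places that energy in the perturbed flat bands. The next theorem shows that this fails in general. Simple magic angles exist by [BHZ22b].

**Theorem 4 (Localization at zero mass).** *Let $m=0$ and let $\alpha$ be a simple magic angle. There are $u$ and $g$ as in Case 2, with $\xi_\gamma=0$, such that the following holds for every sufficiently small $\lambda>0$. For all $p,\sigma>0$ and $\chi\in C_c^\infty((-E_{\rm gap}/2,E_{\rm gap}/2))$,*

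$$
\mathcal M(p,\chi,T)=O(T^\sigma)\qquad\text{as }T\to\infty .
$$

The argument for $m=0$ in [BOV23, Appendix B] multiplies the switch functions $\Theta_j$ in the Hall conductance by a sublattice projection $\pi$. It needs $[P,\pi\Theta_j]$ to be concentrated near a line. This fails once the spectral projection $P$ no longer commutes with $\pi$.

**Outline of article.**

- Section 2 proves the Wegner estimate.
- Section 3 proves Theorem 2.
- Section 4 proves Theorem 4 and is independent of Sections 2 and 3.

## 2. Wegner estimate

We treat the band at $+m$. The only change for $-m$ is noted in the proof of Lemma 5.

Write $H_*=H(m,\alpha_*)$. Fix $r>0$ so small that Lemma 5 below holds and $m$ is the only point of $\operatorname{Spec}H_*$ in $[m-4r,m+4r]$. Put $I=[m-2r,m+2r]$. Then take $\varepsilon$ so small that every perturbation of $H_*$ considered below has norm at most $r$. The perturbed spectrum in $I$ then lies in $[m-r,m+r]$, at distance at least $2r$ from the remaining spectrum.

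Let $|\cdot|_\infty$ be the maximum norm in coordinates in which $\Gamma=\mathbb Z^2$. Set $\Lambda_L(x)=\{z:|z-x|_\infty<L\}$, and write $\|\psi\|_B$ for the norm in $L^2(B)$. Throughout, $L$ is a large integer.

For $x\in\Gamma$, repeat the random variables in $x+[-4L,4L)^2$ periodically. Call the resulting operator on the torus $\mathbb C/8L\Gamma$ the operator $H_L^x$, and put

$$d_L^x(E)=\operatorname{dist}(E,\operatorname{Spec}H_L^x).$$

We omit $x$ when $x=0$. The operator $H^x_L$ has as many eigenvalues in $I$ as $H_*$ has on this torus, namely $O(L^2)$. It agrees with $H$ on $\Lambda_{3L}(x)$, so

$$
\|(H-E)v\|\ge d_L^x(E)\,\|v\|\qquad\text{for }v\in H^1\text{ supported in }\Lambda_{3L}(x). \tag{2.1}
$$

**Lemma 5.** *Fix a nonempty open $\Gamma$-periodic set $O$. If $r$ is small enough, the following hold on the plane and on all these tori, with uniform constants.*

1. *$\|\psi\|\le C(\|(H-E)\psi\|+\|\psi\|_O)$ for $E\in I$ and $\psi\in H^1$.*
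2. *If $\|\psi\|=1$ and $\|(H_*-m)\psi\|\le3r$, then $|\langle\psi,\sum_\gamma u_\gamma\psi\rangle|\ge c>0$.*

*Proof.* We first show that

$$
\|\psi\|^2\le C_O\big(\|(H_*-m)\psi\|^2+\|\psi\|_O^2\big). \tag{2.2}
$$

By Bloch decomposition it suffices to prove this on $\mathbb C/\Gamma$, uniformly in the quasi-momentum. If it failed, ellipticity and Rellich's theorem would give a nonzero solution of $(H_*-m)\psi=0$ vanishing on $O$. This is impossible because solutions are real-analytic.

Since $\|(H_*-m)-(H-E)\|\le3r$, (2.2) gives (1). It also gives (2) in Case 2, if we take for $O$ the translates of the disc.

In Case 1, write $\psi=(\psi_1,\psi_2)$, so that $(H_*-m)\psi=(D^*\psi_2,\,D\psi_1-2m\psi_2)$. Then

$$
2m\|\psi_2\|^2=\langle\psi_1,D^*\psi_2\rangle-\langle D\psi_1-2m\psi_2,\psi_2\rangle\le6r .
$$

Hence $\langle\psi,\sum u_\gamma\psi\rangle\ge c-O(\sqrt r)$. At $-m$ the component $\psi_1$ is small instead, and the sign is reversed. ∎

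We will use part (1) with $O=\operatorname{int}Q+\Gamma$. From now on, constants may depend on $\lambda$ and $g$.

**Proposition 6.** *For each $\theta\in(0,1)$ there is $C_\theta$ such that $\mathbf P(d_L(E)\le\eta)\le C_\theta L^2\eta^\theta$ for all $E\in I$ and $\eta>0$.*

We differentiate eigenvalues as in [We81] and count their crossings, which requires no monotonicity in the individual couplings. A finite-rank approximation takes the place of the spectral shift bounds of [CHN01].

*Proof.* We condition on the $\xi_\gamma$ and may assume that $\eta$ is small. Take a square $B$ and $\vartheta\in C_c^\infty(B;[0,1])$ with $\vartheta=1$ on $\operatorname{supp}u$. Let $\Pi$ project $L^2(B;\mathbb C^4)$ onto the Fourier modes of order at most $n$. The operator $\tilde u=\vartheta\Pi u\Pi\vartheta$ is self-adjoint, has norm at most $\|u\|_\infty$, and has rank $O(n^2)$. Moreover,

$$
\tilde u-u=\vartheta\Pi u(\Pi-1)\vartheta+\vartheta(\Pi-1)u .
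$$

The translates of $B$ have bounded overlap, so the translates $\tilde u_\gamma$ of $\tilde u$ satisfy

$$
\Big\|\sum_\gamma s_\gamma(\tilde u_\gamma-u_\gamma)\psi\Big\|\le C_kn^{-k}\|\psi\|_{H^k}\qquad\text{whenever }|s_\gamma|\le1. \tag{2.3}
$$

Choose $k$ with $1-2/k\ge\theta$ and put $n=\lceil\eta^{-1/k}\rceil$. Let $\tilde H$ be $H_L$ with every $u_\gamma$ replaced by $\tilde u_\gamma$. By elliptic regularity, the normalized eigenfunctions of $H_L$ with eigenvalue in $I$ are uniformly bounded in $H^k$. So if $d_L(E)\le\eta$, then (2.3) shows that $\tilde H$ has an eigenvalue in $\Delta=I\cap[E-C\eta,E+C\eta]$.

The ordered eigenvalues $E_j$ of $\tilde H$ in $I$ are Lipschitz functions of $X$. For almost every $X$, first-order perturbation theory gives

$$\sum_\gamma\partial_{X_\gamma}E_j=\lambda\Big\langle\psi,\sum_\gamma\tilde u_\gamma\psi\Big\rangle$$

for some normalized eigenfunction $\psi$ of $\tilde H$. Such $\psi$ are uniformly bounded in $H^1$. Lemma 5(2) and the $H^1$ case of (2.3) therefore give $\sum_\gamma|\partial_{X_\gamma}E_j|\ge c|\lambda|/2$.

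Now vary one coupling $s=X_\gamma$, so that $\tilde H=\tilde H_0+s\lambda\tilde u_\gamma$. If $t\notin\operatorname{Spec}\tilde H_0$, then $\ker(\tilde H-t)$ is the eigenspace of $\lambda(\tilde H_0-t)^{-1}\tilde u_\gamma$ for the eigenvalue $-1/s$. Hence at most $\operatorname{rank}\tilde u$ pairs $(j,s)$ satisfy $E_j(s)=t$. By the change of variables formula for Lipschitz functions,

$$
\sum_j\int_{-1}^1 1_\Delta(E_j)\,|\partial_sE_j|\,ds=\int_\Delta\#\{(j,s):E_j(s)=t\}\,dt\le Cn^2\eta .
$$

Since $g$ is bounded and there are $O(L^2)$ sites,

$$
\mathbf E\sum_j1_\Delta(E_j)\le C\sum_\gamma\mathbf E\sum_j1_\Delta(E_j)\,|\partial_{X_\gamma}E_j|\le CL^2n^2\eta\le CL^2\eta^\theta. \qquad∎
$$

## 3. Dynamical delocalization

### 3.1. The three ingredients

Define

$$
G_L^x(E)=\sup\big\{\|\psi\|_{\Lambda_L(x)}:\ (H-E)\psi=0\text{ in }\Lambda_{3L}(x),\ \|\psi\|_{\Lambda_{3L}(x)}\le1\big\}.
$$

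No boundary condition is imposed. Call $x$ *bad* at energy $E$ if $G^x_L(E)\ge L^{-100}$, and let

$$a_L(E)=\mathbf P\big(G_L(E)\ge L^{-100}\big).$$

Both $G_L^x$ and $H_L^x$ depend only on the variables in $x+[-4L,4L)^2$. They are therefore independent for centres at distance at least $8L$.

A bounded sequence of solutions has a subsequence converging weakly on $\Lambda_{3L}$ and, by interior regularity, strongly on $\Lambda_L$. Hence $G_L$ is upper semicontinuous in $(E,X,\xi)$. By Fatou's lemma, $a_L$ is upper semicontinuous in $E$.

**Lemma 7 (Topology).** *For large $L$, $\int_Ia_L(E)\,dE\ge L^{-14}$.*

**Lemma 8 (Change of scale).** *There is a constant $A$ such that $a_{20L}(E)\le A\,a_L(E)^2+L^{-20}$ for all large $L$ and all $E\in I$.*

**Lemma 9 (Transport).** *Fix $E_*\in I$, $\delta,p>0$, $\sigma\in(0,1)$, and $\chi\in C_c^\infty(\mathbb R)$ equal to one near $E_*$. If $L$ is large and $a_L(E_*)\ge\delta$, then*

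$$\mathcal M(p,\chi,T)\ge c\,T^{-2}L^{p-2\sigma}\qquad\text{for all }T\ge L^{2+3\sigma},$$

*with $c>0$ independent of $L$ and $T$.*

We deduce the theorem first and then prove the lemmas.

*Proof of Theorem 2.* Put $\delta=20^{-15}/(2A)$ and $\mathcal L=\{20^jL_0:j\ge0\}$, where $L_0$ is large and $L_0^{-20}\le20^{-15}\delta/2$. If $a_L(E)<\delta$ for some $L\in\mathcal L$, then Lemma 8 and induction give

$$a_{20^jL}(E)\le20^{-15j}\delta\qquad\text{for all }j\ge0 .$$

The sets $\{E\in I:a_L(E)<\delta\}$, $L\in\mathcal L$, are open in $I$. If they covered $I$, finitely many would suffice. Then $\sup_Ia_L=O(L^{-15})$ along $\mathcal L$, contradicting Lemma 7. So there is $E_+\in I$ with $a_L(E_+)\ge\delta$ for every $L\in\mathcal L$.

Given $J\ni E_+$, fix $\chi_0\in C_c^\infty(J)$ equal to one near $E_+$. Since $\chi_0=\chi_0\chi$, (1.1) gives $\mathcal M(p,\chi_0,T)\le C_{p,J}\mathcal M(p,\chi,T)$. It therefore suffices to treat $\chi_0$.

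For large $T$, apply Lemma 9 with the largest $L\in\mathcal L$ such that $L^{2+3\sigma}\le T$. This gives

$$\mathcal M(p,\chi_0,T)\ge c\,T^{\frac{p-2\sigma}{2+3\sigma}-2},$$

which is the claim for large $T$ because $\sigma$ is arbitrary. In particular $\mathbf E\|\chi_0(H)1_Q\|_2^2>0$, and this number bounds $\mathcal M$ from below for the remaining $T$.

Finally, $\chi_0(H)$ is nonzero with positive probability however short $J$ is. Hence $|E_+-m|\le\sup\|H-H_*\|=O(|\lambda|+|\alpha-\alpha_*|)$. The same argument at $-m$ gives $E_-$. ∎

All cutoffs $\phi$ below take values in $[0,1]$ and have gradient $O(L^{-1})$. Thus $[H,\phi]$ is multiplication by a matrix of norm $O(L^{-1})$ supported in $\operatorname{supp}\nabla\phi$.

### 3.2. Proof of Lemma 7

If bad boxes were rare, all eigenfunctions in the band on a large torus would be localized, and they would trivialize the Bloch bundle. This obstruction goes back to [Th84]; see also [ABHLR88, HL10]. The passage from fixed to random energies adapts an argument of [ETV11, Ch14].

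Suppose that $\int_Ia_L<L^{-14}$. We work with the $80L\Gamma$-periodic configuration defining $H_{10L}$, and write $H^{\rm per}$ for the corresponding operator on the plane. Let $x,x'$ range over the $6400$ points of $L\Gamma/80L\Gamma$, with distances measured on the torus. The objects $G^x_L$ and $H^x_L$ formed from this configuration have their usual laws, and are independent at distance at least $8L$. Consider two conditions:

- **(a)** For each $x$, the set of $E\in I$ at which $x$ is bad has measure less than $L^{-13}$.
- **(b)** If $|x-x'|_\infty\ge8L$, no eigenvalue of $H^x_L$ in $I$ lies within $2L^{-9}$ of $\operatorname{Spec}H_L^{x'}$.

By Markov's inequality, (a) fails with probability $O(L^{-1})$. By independence and Proposition 6 with $\theta=\frac12$, (b) fails with probability $O(L^2\cdot L^2\cdot L^{-9/2})$. So we can fix a configuration satisfying both.

*The eigenfunctions are localized.* Let $\psi$ be a normalized eigenfunction of $H_{10L}$ with eigenvalue $E\in I$. We claim that

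$$
\|\psi\|_{\Lambda_L(x)}\ge L^{-3}\quad\Longrightarrow\quad d_L^x(E)\le L^{-9}. \tag{3.1}
$$

Suppose not. For $|E'-E|\le L^{-13}$, the function

$$\psi'=\psi+(E'-E)(H_L^x-E')^{-1}1_{\Lambda_{3L}(x)}\psi$$

solves $(H^{\rm per}-E')\psi'=0$ in $\Lambda_{3L}(x)$, and $\|\psi'-\psi\|_{\Lambda_{3L}(x)}\le2L^{-4}$. So $x$ is bad at all these $E'$, contrary to (a).

Some $x_0$ satisfies the left side of (3.1). By (b), every other such $x$ lies within $8L$ of $x_0$. Therefore $\psi$ has norm $O(L^{-3})$ outside $\Lambda_{9L}(x_0)$.

*The Bloch bundle is trivial.* Let $\psi_1,\dots,\psi_N$ be an orthonormal eigenbasis for the eigenvalues $E_j\in I$ of $H_{10L}$, so that $N=O(L^2)$. Let $x_j$ be their centres. Regard $\psi_j$ as a periodic function on $\mathbb C$. Put $w_j=\phi_j\psi_j$, where $\phi_j\in C_c^\infty(\Lambda_{10L}(x_j))$ equals one on $\Lambda_{9L}(x_j)$. For $k\in\mathbb C/(80L\Gamma)^*$ define the Bloch functions

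$$w_{j,k}=\sum_{\gamma\in80L\Gamma}e^{i\operatorname{Re}(k\bar\gamma)}\,w_j(\bullet-\gamma).$$

The support of $w_i$ meets at most one translate of the support of $w_j$. Hence, over a period cell, $|\langle w_{i,k},w_{j,k}\rangle|$ and $\|(H^{\rm per}-E_j)w_{j,k}\|$ do not depend on $k$. Evaluating them at $k=0$ gives

$$\langle w_{i,k},w_{j,k}\rangle=\delta_{ij}+O(L^{-3}),\qquad\|(H^{\rm per}-E_j)w_{j,k}\|=O(L^{-3}).$$

Let $P_k$ be the spectral projection of $H^{\rm per}$ for $I$ at quasi-momentum $k$. It has rank $N$, and the spectral gap gives $\|(1-P_k)w_{j,k}\|=O(L^{-3})$. So the Gram matrix of the $P_kw_{j,k}$ is within $O(NL^{-3})=O(L^{-1})$ of the identity. These $N$ continuous sections therefore trivialize the bundle $\operatorname{ran}P_k$.

On the other hand, the gaps stay open along the segment from $H^{\rm per}$ to $H_*$. So this bundle is isomorphic to the Bloch bundle of $H_*$ at energy $m$ for the lattice $80L\Gamma$. Its fibre at $k$ is the direct sum of the $\mathcal E_{k'}$ over the preimages $k'$ of $k$ under the covering $\mathbb C/\Gamma_3^*\to\mathbb C/(80L\Gamma)^*$. The integral of its curvature thus equals that of $\mathcal E$, which is nonzero by (F). This is a contradiction. ∎

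### 3.3. Proof of Lemma 8

This is a fixed-energy rescaling step in the spirit of [Sp88] and of the first stage of [GK01]. It is the only multiscale argument we need.

Put $\rho_j=(20+8j)L$, so that $\rho_0=20L$ and $\rho_5=60L$. For $0\le j\le4$, the $j$-th *ring* is $\{x\in L\Gamma:|x|_\infty=\rho_j\}$. The five rings are independent, and each has at most $416$ points. So the probability that two rings contain a bad point is at most $A\,a_L(E)^2$, with $A=10\cdot416^2$. By Proposition 6 with $\theta=\frac12$,

$$\mathbf P\big(d_{20L}(E)\le L^{-50}\big)\le CL^{-23}\le L^{-20}.$$

Suppose that neither event occurs, and let $(H-E)\psi=0$ in $\Lambda_{60L}$. If the $j$-th ring has no bad point, take $\phi\in C_c^\infty(\Lambda_{\rho_j+L})$ equal to one on $\Lambda_{\rho_j}$. The boxes $\Lambda_L(x)$ of this ring cover $\operatorname{supp}\nabla\phi$, and the boxes $\Lambda_{3L}(x)$ lie in $\Lambda_{\rho_{j+1}}$. By (2.1),

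$$
\|\psi\|_{\Lambda_{\rho_j}}\le L^{50}\|[H,\phi]\psi\|\le CL^{49}L^{-100}\|\psi\|_{\Lambda_{\rho_{j+1}}}\le L^{-50}\|\psi\|_{\Lambda_{\rho_{j+1}}}.
$$

This holds for at least four values of $j$. Hence $G_{20L}(E)\le L^{-200}<(20L)^{-100}$. ∎

### 3.4. Proof of Lemma 9

That bad boxes force transport is the idea of [GK04]. Here we obtain it by pairing a local solution with the resolvent.

By Proposition 6 with $\theta>2/(2+\sigma)$, the event

$$G_L(E_*)\ge L^{-100},\qquad d_L(E_*)>L^{-2-\sigma}$$

has probability at least $\delta/2$ for large $L$. On this event there is a nonzero solution of $(H-E_*)\psi=0$ in $\Lambda_{3L}$ with $\|\psi\|_{\Lambda_{3L}}\le L^{101}\|\psi\|_{\Lambda_L}$.

Divide $[L,3L]$ into $\lceil101/\sigma\rceil$ intervals of equal length $3\ell$. Across one of them, say $[\rho,\rho+3\ell]$, the norm grows by a factor of at most $L^\sigma$. After normalizing,

$$\|\psi\|_{\Lambda_\rho}=1,\qquad\|\psi\|_{\Lambda_{\rho+3\ell}}\le L^\sigma .$$

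Put $h=1_{O\cap\Lambda_{\rho+\ell}}\psi$, where $O=\operatorname{int}Q+\Gamma$. Apply Lemma 5(1) to $\psi$ cut off between $\Lambda_\rho$ and $\Lambda_{\rho+\ell}$. This gives $1\le C(L^{\sigma-1}+\|h\|)$, so $\|h\|\ge c$.

Let $\zeta=E+\frac{i}{2T}$ with $|E-E_*|\le\frac1{2T}$, and put $v=(H-\zeta)^{-1}h$. Take $\phi\in C_c^\infty(\Lambda_{\rho+3\ell})$ equal to one on $\Lambda_{\rho+2\ell}$. Then

$$(H-\zeta)\phi v=h+f,\qquad f=[H,\phi]v .$$

Since $|\zeta-E_*|\le L^{-2-3\sigma}$, (2.1) gives $\|\phi v\|\le2L^{2+\sigma}(\|h\|+\|f\|)$. Pairing the equation with $\psi$ yields

$$
\|h\|^2=(E_*-\zeta)\langle\psi,\phi v\rangle-\langle\psi,f\rangle\le2L^{-\sigma}(\|h\|+\|f\|)+L^\sigma\|f\| .
$$

As $\|h\|\ge c$, this forces $\|f\|\ge cL^{-\sigma}\|h\|$. Therefore

$$\|v\|_{\mathbb C\setminus\Lambda_{\rho+2\ell}}\ge cL^{1-\sigma}\|h\| .$$

The operator $(H-\zeta)^{-1}(1-\chi(H))$ is uniformly bounded, so the same lower bound holds for $(H-\zeta)^{-1}\chi(H)h$.

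The function $h$ is supported in $O(L^2)$ disjoint cells $Q+\gamma$, whose centres are at distance at least $cL$ from $\mathbb C\setminus\Lambda_{\rho+2\ell}$. The Hilbert–Schmidt norm dominates the operator norm, so summing over these cells gives

$$\sum_\gamma\big\|\langle\bullet-\gamma\rangle^{p/2}(H-\zeta)^{-1}\chi(H)1_{Q+\gamma}\big\|_2^2\ge cL^{p+2-2\sigma}.$$

Extend the sum to all $|\gamma|_\infty\le3L$ and take expectations. By stationarity,

$$\mathbf E\big\|\langle\bullet\rangle^{p/2}(H-\zeta)^{-1}\chi(H)1_Q\big\|_2^2\ge cL^{p-2\sigma}.$$

Plancherel's theorem in $t$ gives

$$
\mathcal M(p,\chi,T)=\frac1{2\pi T}\int_{\mathbb R}\mathbf E\,\big\|\langle\bullet\rangle^{p/2}\big(H-E-\tfrac i{2T}\big)^{-1}\chi(H)1_Q\big\|_2^2\,dE . \tag{3.2}
$$

Restricting the integral to $|E-E_*|\le\frac1{2T}$ proves the lemma, and completes the proof of Theorem 2. ∎

## 4. Dynamical localization at zero mass

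Now let $H_*=H(0,\alpha)$ with $\alpha$ simple, and let $P$ project onto $\ker H_*$. We place one nearly point-like impurity per flat-band state. We then spread the couplings over many orders of magnitude, so that few sites are resonant at any given energy.

### 4.1. The random potential

**Lemma 10.** *There are a discrete $\Gamma$-periodic set $\mathcal Z\subset\mathbb C$ and $\Gamma$-periodic unit vectors $e_q\in\mathbb C^4$, $q\in\mathcal Z$, such that the map*

$$S\psi=\big(e_q^*(P\psi)(q)\big)_{q\in\mathcal Z}$$

*restricts to an isomorphism from $\operatorname{ran}P$ onto $\ell^2(\mathcal Z)$.*

*Proof.* By [BHZ22a, Theorem 3], a generator $v_k$ of $\mathcal E_k$ vanishes at exactly one point of $\mathbb C/\Gamma_3$. The Wronskian $\det(v_k,v_0)$ is entire, bounded and has a zero, so it vanishes identically.

Choose $z_1$ with $2z_1\notin\Gamma_3$ and $v_0(\pm z_1)\ne0$, and let $n_\pm$ be the unit vectors along $v_0(\pm z_1)$. Then $v_k(\pm z_1)=c_\pm(k)n_\pm$, and $c_+$ and $c_-$ have no common zero. Put

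$$e_+=\tfrac1{\sqrt2}(n_+,-\bar n_-),\qquad e_-=\tfrac1{\sqrt2}(n_-,\bar n_+).$$

The fibre of $\ker H_*$ at $k$ has the basis $(v_k,0)$, $(0,\overline{v_k(-\bullet)})$. In this basis the two functionals $\psi\mapsto e_\pm^*\psi(\pm z_1)$ have the matrix

$$\frac1{\sqrt2}\begin{pmatrix}c_+&-\bar c_-\\ c_-&\bar c_+\end{pmatrix},$$

which is invertible for every $k$. Take $\mathcal Z=\{\pm z_1\}+\Gamma_3$ and translate the functionals by the $\mathscr L_a$. Bloch decomposition and compactness in $k$ give the claim. ∎

Fix $\kappa\ge1$ with $\kappa^{-1}\le SS^*\le\kappa$. Choose a cell of $\Gamma$ whose boundary avoids $\mathcal Z$, and let $1_x$ be the indicator of its translate by $x\in\Gamma$. Take a smooth $\beta\ge0$ supported in $\{|z|<\rho\}$ with $\|\beta\|_{L^2}=1$. Set

$$
B=\sum_{q\in\mathcal Z}\beta(\bullet-q)\,(e_qe_q^*+\rho I_4),\qquad b_x=1_xB,\qquad u=b_0^2 .
$$

Let $\log X_x$ be uniformly distributed on $[-K,0]$. For small $\rho$ this is Case 2 disorder. We choose $K$ large, then $\rho$ small, and then any sufficiently small $\lambda>0$. Constants $C$ are independent of these three parameters, while constants $C'$ may depend on them.

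For small $\mu>0$ we use the submultiplicative norm

$$|\!|\!|M|\!|\!|=\sum_{w\in\Gamma}e^{\mu|w|}\sup_{x-y=w}\|1_xM1_y\| .$$

The Combes–Thomas estimate on a circle around zero and Cauchy's formula give $|\!|\!|P|\!|\!|<\infty$ and, in this norm,

$$P_\zeta:=-\zeta(H_*-\zeta)^{-1}=P+O(|\zeta|).$$

Define an isometry $\mathcal J:\ell^2(\mathcal Z)\to L^2$ by $\mathcal J\delta_q=\beta(\bullet-q)e_q$. Near $q$, the $C^1$ norm of an element of $\ker H_*$ is controlled by its $L^2$ norm on the cell containing $q$. Therefore

$$
|\!|\!|S|\!|\!|\le C,\qquad|\!|\!|BP-\mathcal JS|\!|\!|\le C\rho . \tag{4.1}
$$

In particular $\frac{e^{-K}}{2\kappa}P\le PVP\le2\kappa P$. The Schur complement of $H$ on $\operatorname{ran}P$ differs from $\lambda PVP$ by at most $C'\lambda^2$. So the spectrum of $H$ in $(-E_{\rm gap}/2,E_{\rm gap}/2)$ lies in $\lambda[e^{-K}/(3\kappa),3\kappa]$. This interval is contained in the interior of

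$$I_0=\lambda\,[e^{-K}/(4\kappa),\,4\kappa].$$

### 4.2. Non-resonant sites

Let $\zeta=E+i\eta$ with $E\in I_0$ and $0<\eta\le\lambda$. Put $t_x=1/(\lambda X_x)$, and call $x$ *resonant* if $Et_x\in[1/(2\kappa),2\kappa]$. To *switch off* a site means to remove its term from $V$.

**Lemma 11.** *Let $R'$ be the resolvent at $\zeta$ after switching off any set of sites that contains all resonant ones. Then $|\!|\!|R'|\!|\!|\le C/E$, with $\mu$ independent of $K$, $\rho$ and $\lambda$.*

*Proof.* Restrict $B$, $\mathcal J$ and the range of $S$ to the remaining cells, and let $t$ act as $t_x$ on cell $x$. The resolvent identity gives

$$
-\zeta R'=P_\zeta+P_\zeta B\,(\zeta t-BP_\zeta B)^{-1}BP_\zeta . \tag{4.2}
$$

Let $s=1$ on the cells where $Et_x>2\kappa$ and $s=-1$ on the others. The self-adjoint part of $s(\zeta t-SS^*)$ is block diagonal for this splitting, and both blocks are at least $1/(2\kappa)$. Hence $\|(\zeta t-SS^*)^{-1}\|\le2\kappa$. Since $t$ commutes with exponential weights, the Combes–Thomas argument gives $|\!|\!|(\zeta t-SS^*)^{-1}|\!|\!|\le C$, after decreasing $\mu$ by an amount depending only on $S$.

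Next,

$$(\zeta t-\mathcal JSS^*\mathcal J^*)^{-1}=\mathcal J(\zeta t-SS^*)^{-1}\mathcal J^*+(\zeta t)^{-1}(1-\mathcal J\mathcal J^*)$$

has $|\!|\!|\cdot|\!|\!|$-norm at most $Ce^K$. By (4.1) and a Neumann series, the right side of (4.2) equals

$$P+S^*(\zeta t-SS^*)^{-1}S$$

up to an error of at most $Ce^{2K}(\rho+C_\rho\lambda)$. Our order of choices makes this error at most one. ∎

### 4.3. Proof of Theorem 4

We use fractional moments [AM93] together with the following case of [AENSS06, Lemma 3.1]. *Let $M$ be bounded, with $\operatorname{Im}M\ge0$ and $t+M$ invertible for $t>0$. If $M_1,M_2$ are Hilbert–Schmidt, then, with a universal constant $C$,*

$$
\big|\{t>0:\|M_1(t+M)^{-1}M_2\|_2>y\}\big|\le C\|M_1\|_2\|M_2\|_2/y . \tag{4.3}
$$

For finite $A\subset\Gamma$, let $R_A$ be the resolvent at $\zeta$ with the sites of $A$ switched off. For $x\in A$ put $F(x,A)=\|1_xR_A1_0\|$. Let $R'$ be obtained by also switching off all resonant sites. Then

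$$
1_xR_A1_0=1_xR'1_0-\sum_{w\notin A\text{ resonant}}1_xR'\,t_w^{-1}b_w^2\,R_A1_0 . \tag{4.4}
$$

Writing $A'=A\cup\{w\}$, the resolvent identity also gives

$$t_w^{-1}b_wR_A=(t_w+b_wR_{A'}b_w)^{-1}b_wR_{A'} .$$

The inverse exists for every $t_w>0$ and equals $t_w^{-1}-t_w^{-2}b_wR_Ab_w$.

Let $\Pi_\zeta$ be the orthogonal projection of $L^2(\text{cell }w)$ onto the solutions of $(H_*-\zeta)\psi=0$ in that cell. Point evaluation near $\mathcal Z$ is uniformly bounded on these solutions. Hence $\|b_w\Pi_\zeta\|_2\le C\|\beta\|_{L^2}=C$, and likewise for $\bar\zeta$.

For $w\ne0$ in (4.4), the range of $1_wR_{A'}1_0$ lies in $\operatorname{ran}\Pi_\zeta$. Since $w\neq x$, the range of $(1_xR'1_w)^*$ lies in $\operatorname{ran}\Pi_{\bar\zeta}$. So the $w$-th term has norm at most $\|1_xR'1_w\|\,\tau_w\,F(w,A')$, where

$$\tau_w=1_{\{w\text{ resonant}\}}\,\big\|\Pi_{\bar\zeta}b_w(t_w+b_wR_{A'}b_w)^{-1}b_w\Pi_\zeta\big\| .$$

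The resonant values of $t_w$ form an interval of length at most $C/E$, on which $t_w$ has density at most $CE/K$. By (4.3), the average of $\tau_w^{1/2}$ over $X_w$ is at most $CE^{1/2}/K$. Moreover, $F(w,A')$ does not depend on $X_w$.

Put $\Phi(x)=\sup_{A\ni x}\mathbf E\,F(x,A)^{1/2}$, which is at most $\eta^{-1/2}$. We bound the term $w=0$ in (4.4) using $\|R_A\|\le1/\eta$. Lemma 11 then gives

$$\Phi(x)\le C'\eta^{-1/2}e^{-\mu|x|/2}+\frac CK\sum_{w\in\Gamma}e^{-\mu|x-w|/2}\,\Phi(w).$$

Choose $K$ with $\frac CK\sum_we^{-\mu|w|/4}\le\frac12$. Iterating the inequality gives $\Phi(x)\le C'\eta^{-1/2}e^{-\mu|x|/4}$. Switching the site $x$ back on costs a factor $C'/\eta$, and $F\le\eta^{-1/2}F^{1/2}$. Hence

$$
\mathbf E\|1_x(H-\zeta)^{-1}1_0\|\le C'\eta^{-2}e^{-\mu|x|/4}. \tag{4.5}
$$

Only the values of $\chi$ on the spectrum matter, so we may assume that $\chi$ is supported in the interior of $I_0$. We estimate the integrand in (3.2) by (1.1) and (1.2), with $f=\chi/(\bullet-\zeta)$ and $\eta=1/(2T)$.

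- For $E\in I_0$, (4.5) and stationarity show that it is $O(T^3)$.
- For $E\notin I_0$, all derivatives of $f$ are $O(\langle E\rangle^{-1})$ uniformly in $T$, so it is $O(\langle E\rangle^{-2})$.

Thus $\mathcal M(p,\chi,T)=O(T^2)$ for every $p$. Hölder's inequality now gives, for every $n$,

$$\mathcal M(p,\chi,T)\le\mathcal M(np,\chi,T)^{1/n}\,\mathcal M(0,\chi,T)^{1-1/n}=O(T^{2/n}). \qquad∎$$

## References

[ABHLR88] D. Arovas, R. Bhatt, F. D. M. Haldane, P. Littlewood, R. Rammal, *Localization, wave-function topology, and the integer quantized Hall effect*, Phys. Rev. Lett. 60 (1988).

[AENSS06] M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, *Moment analysis for localization in random Schrödinger operators*, Invent. Math. 163 (2006).

[AG98] M. Aizenman, G. M. Graf, *Localization bounds for an electron gas*, J. Phys. A 31 (1998).

[AM93] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993).

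[BES94] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. 35 (1994).

[BH22] S. Becker, R. Han, *Density of states and delocalization for discrete magnetic random Schrödinger operators*, Int. Math. Res. Not. (2022).

[BHZ22a] S. Becker, T. Humbert, M. Zworski, *Fine structure of flat bands in a chiral model of magic angles*, arXiv:2208.01628.

[BHZ22b] S. Becker, T. Humbert, M. Zworski, *Integrability in the chiral model of magic angles*, arXiv:2208.01620.

[BHZ23] S. Becker, T. Humbert, M. Zworski, *Degenerate flat bands in twisted bilayer graphene*, arXiv:2306.02909.

[BOV23] S. Becker, I. Oltman, M. Vogel, *Magic angle (in)stability and mobility edges in disordered Chern insulators*, arXiv:2309.02701.

[Ch14] V. Chulaevsky, *From fixed-energy localization analysis to dynamical localization: an elementary path*, J. Stat. Phys. 154 (2014).

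[CHN01] J.-M. Combes, P. Hislop, S. Nakamura, *The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators*, Comm. Math. Phys. 218 (2001).

[ETV11] A. Elgart, M. Tautenhahn, I. Veselić, *Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method*, arXiv:1011.5648.

[GK01] F. Germinet, A. Klein, *Bootstrap multiscale analysis and localization in random media*, Comm. Math. Phys. 222 (2001).

[GK04] F. Germinet, A. Klein, *A characterization of the Anderson metal-insulator transport transition*, Duke Math. J. 124 (2004).

[GK06] F. Germinet, A. Klein, *New characterizations of the region of complete localization for random Schrödinger operators*, J. Stat. Phys. 122 (2006).

[GKS07] F. Germinet, A. Klein, J. Schenker, *Dynamical delocalization in random Landau Hamiltonians*, Ann. of Math. 166 (2007).

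[HL10] M. Hastings, T. Loring, *Almost commuting matrices, localized Wannier functions, and the quantum Hall effect*, J. Math. Phys. 51 (2010).

[PRR26] G. Panati, C. Rojas-Molina, V. Rossi, *Dynamical delocalization in disordered 2D Chern insulators*, arXiv:2604.27194.

[Sp88] T. Spencer, *Localization for random and quasiperiodic potentials*, J. Stat. Phys. 51 (1988).

[Th84] D. J. Thouless, *Wannier functions for magnetic sub-bands*, J. Phys. C 17 (1984).

[We81] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).
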